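# A short proof of the quenched Berry–Esseen theorem for disordered quantum trajectories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hafouta and Pathirana proved variance asymptotics, a central limit theorem and a Berry–Esseen bound for quantum trajectories in a random environment, under a Doeblin condition. We give an elementary proof with explicit constants. Their sequential complex Perron–Frobenius theory is replaced by a two-line induction: the total variation of the exponentially tilted law never exceeds twice the modulus of its mass. We also reprove their other four theorems, and improve their rate $N^{-1/2}(\log N)^{3/2}$ under deterministic normalization to the sharp rate $N^{-1/2}(\log\log N)^{1/2}$.

## 1. Statement and background

### Setting

Let $\theta$ be an invertible measure-preserving transformation of a probability space $(\Omega,\mathcal F,\mathbb P)$. Let $K_\omega$ be Markov kernels on a standard Borel space $\mathcal X$, jointly measurable in $\omega$ and the starting point. Kernels act on measures from the right, and
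$$K^{(n)}_\omega=K_\omega K_{\theta\omega}\cdots K_{\theta^{n-1}\omega}.$$
We assume throughout the Doeblin condition of [HP]:

**(D)** There are $L\ge1$ and $\varepsilon\in(0,1)$ such that, for almost every $\omega$, some probability measure $\lambda$ (depending on $\omega$) satisfies $K_\omega^{(L)}(x,\cdot)\ge\varepsilon\lambda$ for all $x$.

After deleting a $\theta$-invariant null set from $\Omega$, we may assume that (D) holds for every $\omega$. Put
$$\beta_n=(1-\varepsilon)^{\lfloor n/L\rfloor},\qquad \tau=\sum_{n\ge0}\beta_n=L/\varepsilon .$$

In [HP], $\mathcal X$ is the set of $d\times d$ density matrices. A quantum instrument is given there with a fixed jointly measurable density, $\mathcal T_{a;\omega}\,\pi_\omega(da)$. The maps $\mathcal T_{a;\omega}$ are completely positive, and the channel $\Psi_\omega=\int\mathcal T_{a;\omega}\,\pi_\omega(da)$ preserves trace. The posterior-state kernel is
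$$K_\omega g(\rho)=\int g\!\left(\frac{\mathcal T_{a;\omega}\rho}{\operatorname{Tr}\mathcal T_{a;\omega}\rho}\right)\operatorname{Tr}(\mathcal T_{a;\omega}\rho)\,\pi_\omega(da), \tag{1}$$
where outcomes of zero trace contribute nothing. The main proof does not use this special form.

Let $f:\Omega\times\mathcal X\to\mathbb R$ be bounded and measurable, and write $f_\omega=f(\omega,\cdot)$. By scaling, assume $|f|\le1$. For an environment $\omega$ and an initial law $\eta$, let $(X_j)_{j\ge0}$ be the Markov chain with $X_0\sim\eta$ and successive kernels $K_\omega,K_{\theta\omega},\dots$. We denote its probability and expectation by $\mathbf P$ and $\mathbf E$. Set
$$Y_j=f_{\theta^j\omega}(X_j),\qquad S_N=\sum_{j=0}^{N-1}Y_j,\qquad V_N=V_N(\omega,\eta)=\operatorname{Var}S_N .$$
With $\Phi$ the standard normal distribution function and $s>0$, set
$$\Delta_N(s)=\sup_{t\in\mathbb R}\big|\mathbf P(S_N-\mathbf ES_N\le ts)-\Phi(t)\big|.$$

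**Main Theorem.** *There is a bounded measurable $q:\Omega\to\mathbb R$ such that, for every $\omega$, every $\eta$ and every $N\ge1$:*

**(a)** $\ \Big|V_N-\sum_{n=0}^{N-1}q(\theta^n\omega)\Big|\le20\tau^2$;

**(b)** $\ \Delta_N(\sqrt{V_N})\le 5145\,\tau^2(N+L)\,V_N^{-3/2}$, *provided $V_N>0$.*

**(c)** *Suppose that $\theta$ is ergodic, and put $\Sigma^2=\int q\,d\mathbb P$. Then for almost every $\omega$ and all $\eta$ we have $V_N/N\to\Sigma^2$. If $\Sigma>0$, then also*
$$\Delta_N(\Sigma\sqrt N)\to0\qquad\text{and}\qquad\Delta_N(\sqrt{V_N})=O(N^{-1/2}).$$

Take the kernel (1) and $\eta=\delta_{\vartheta(\omega)}$, where $\vartheta$ is a measurable initial state. Then (c) is exactly [HP, Theorem 3], the central fluctuation theorem of that paper. Sections 2–5 prove the Main Theorem. Section 6 proves Theorems 1, 2, 4 and 5 of [HP].

### Previous proofs

The proof in [HP] uses two substantial results.

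- The variance limit comes from the sequential complex Perron–Frobenius theorem of Dolgopyat and Hafouta [DH, Theorem D.2].
- The Berry–Esseen bound is quoted from Hafouta and Williams [HW, Theorem 2.2]. Its proof uses the same Perron–Frobenius theorem, a moment inequality for mixing sequences and a decomposition into blocks of comparable variance.

The sequel [HPW] also relies on [HW] for its estimates at small frequencies. The theorem of [HW] gives the rate $O(V_N^{-1/2})$ even when the variance grows sublinearly. That case does not arise in [HP], and we do not reprove it.

There are other routes to statements of this kind. The spectral method for homogeneous chains goes back to Nagaev [Na], and Kloeckner [Kl] gives an effective version. Statulevičius [St] proved Berry–Esseen bounds for inhomogeneous chains through expansions of the characteristic function and cumulant estimates; see [SS, FMN] for the cumulant method. The Stein–Tikhomirov argument of [WH] covers general $\phi$-mixing sequences but loses logarithmic factors. Variance limits and central limit theorems in random environments appear in Kifer [Ki].

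### What is new

The main contribution is the proof. The spectral argument constructs analytic families of eigenvalues, eigenfunctions and eigenfunctionals, and proves exponential convergence to them. For (b), one only needs to know that $\mathbf Ee^{zS_N}$ has a logarithm of size $O(N)$ on a fixed disc. The lemma in Section 3 obtains this directly from (D), without spectral objects, fixed points, moment inequalities or cumulant combinatorics. I have not seen this argument in the literature.

Apart from basic measure theory, the Main Theorem uses only Cauchy's estimates, Esseen's smoothing inequality and Birkhoff's theorem. The explicit bounds (a) and (b), and the sharp rate in Section 6.1, strengthen the statements of [HP].

Several ingredients are classical. The splitting in Section 2 is Doeblin's. Factoring a generating function into successive ratios is the idea of Heinrich's method [He]. Invariant complex cones appear in Rugh [Ru] and, for sequential systems, in [DL]; we need only invariance of a cone, and no contraction. The Fourier step in Section 4 and the covariance series in Section 5 are standard.

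## 2. One inequality

For a complex measure $\nu$ on $\mathcal X$, write $\nu(g)=\int g\,d\nu$. Let $\|\nu\|=\sup_{|g|\le1}|\nu(g)|$ be its total variation norm, the supremum being over complex measurable $g$. Markov kernels preserve the mass $\nu(1)$ and do not increase $\|\nu\|$.

Let $Q=K^{(L)}_\omega$ for any $\omega$. By (D), $Q=\varepsilon\lambda+(1-\varepsilon)R$ with $R$ a Markov kernel. Thus $\nu Q=\varepsilon\,\nu(1)\lambda+(1-\varepsilon)\nu R$, and
$$\boxed{\ \|\nu Q\|\le\varepsilon\,|\nu(1)|+(1-\varepsilon)\|\nu\|.\ } \tag{2}$$

Applied to measures of mass zero, (2) gives the usual loss of memory. For probability measures $\eta,\eta'$,
$$\|\eta K^{(n)}_\omega-\eta'K^{(n)}_\omega\|\le\beta_n\|\eta-\eta'\|\le2\beta_n. \tag{3}$$
For bounded real $g$, let $\operatorname{osc}g=\sup g-\inf g$. Taking point masses in (3) and testing against $g-\frac12(\sup g+\inf g)$ gives
$$\operatorname{osc}\big(K^{(n)}_\omega g\big)\le\beta_n\operatorname{osc}g. \tag{4}$$

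We next apply (2) to complex measures of nonzero mass.

## 3. A zero-free disc

Fix $\omega,\eta,N$, and put $n=\lceil N/L\rceil$ and $r=1/(7\tau)$.

**Lemma.** *On the disc $|z|<r$ we have $\mathbf Ee^{zS_N}=e^{\Lambda(z)}$, where $\Lambda$ is holomorphic, $\Lambda(0)=0$ and $|\Lambda|\le n\varepsilon/2$.*

*Proof.* In this proof replace $Y_j$ by $0$ for $j\ge N$, so that $S_{nL}=S_N$. For $|z|<r$, define complex measures $\nu_k$ and their masses $M_k$ by
$$\nu_k(g)=\mathbf E\big[e^{zS_{kL}}g(X_{kL})\big],\qquad M_k=\nu_k(1)=\mathbf Ee^{zS_{kL}} .$$
Let $Q=K^{(L)}_{\theta^{kL}\omega}$ and $W=S_{(k+1)L}-S_{kL}$. By the Markov property,
$$(\nu_{k+1}-\nu_kQ)(g)=\int\mathbf E\big[(e^{zW}-1)\,g(X_{(k+1)L})\,\big|\,X_{kL}=x\big]\,\nu_k(dx).$$
Since $|zW|\le rL=\varepsilon/7$, we have $|e^{zW}-1|\le e^{\varepsilon/7}-1\le\varepsilon/6$. Therefore
$$\|\nu_{k+1}-\nu_kQ\|\le\tfrac\varepsilon6\|\nu_k\|. \tag{5}$$

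We claim that
$$M_k\ne0\quad\text{and}\quad\|\nu_k\|\le2|M_k|\qquad\text{for all }k.$$
This holds for $\nu_0=\eta$. If it holds for $k$, then (5) and (2) give
$$|M_{k+1}-M_k|\le\tfrac\varepsilon3|M_k|, \tag{6}$$
$$\|\nu_{k+1}\|\le\Big(\varepsilon+2(1-\varepsilon)+\tfrac\varepsilon3\Big)|M_k|=2\Big(1-\tfrac\varepsilon3\Big)|M_k|\le2|M_{k+1}|.$$
So it holds for $k+1$.

Each ratio $M_{k+1}/M_k$ is thus holomorphic in $z$, and by (6) it lies within $\varepsilon/3$ of $1$. Its principal logarithm is holomorphic, vanishes at $z=0$, and has modulus at most $\frac{\varepsilon/3}{1-\varepsilon/3}\le\frac\varepsilon2$. Take
$$\Lambda=\sum_{k=0}^{n-1}\operatorname{Log}(M_{k+1}/M_k).\qquad\square$$

## 4. Proof of (b)

We use Esseen's smoothing inequality [Fe, §XVI.3]. If a centered random variable has distribution function $F$ and characteristic function $\varphi$, then for every $T>0$,
$$\sup|F-\Phi|\le\frac1\pi\int_{-T}^T\frac{|\varphi(t)-e^{-t^2/2}|}{|t|}\,dt+\frac{24}{\pi\sqrt{2\pi}\,T}.$$

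Put $\sigma=\sqrt{V_N}$. By the Lemma and Cauchy's estimates, the coefficient of $z^j$ in $\Lambda$ has modulus at most $\frac12n\varepsilon r^{-j}$. The coefficients of $z$ and $z^2$ are $\mathbf ES_N$ and $\sigma^2/2$. Hence $(r\sigma)^2\le n\varepsilon$, and
$$\big|\Lambda(z)-z\,\mathbf ES_N-\tfrac12\sigma^2z^2\big|\le n\varepsilon\,|z/r|^3\qquad(|z|\le r/2).$$

Let $a=n\varepsilon/(r\sigma)^3$ and $T=1/(4a)$. Then $T\le r\sigma/4$, so we may take $z=it/\sigma$ for $|t|\le T$. For such $t$, the characteristic function of $(S_N-\mathbf ES_N)/\sigma$ is
$$\varphi(t)=e^{-t^2/2+u(t)},\qquad|u(t)|\le a|t|^3\le t^2/4 .$$
Since $|e^u-1|\le|u|e^{|u|}$, we get $|\varphi(t)-e^{-t^2/2}|\le a|t|^3e^{-t^2/4}$. As $\int_{\mathbb R} t^2e^{-t^2/4}\,dt=4\sqrt\pi$, Esseen's inequality yields
$$\Delta_N(\sigma)\le\Big(\frac4{\sqrt\pi}+\frac{96}{\pi\sqrt{2\pi}}\Big)a\le15a .$$
Finally $n\varepsilon\le(N+L)/\tau$, so $a\le343\,\tau^2(N+L)/\sigma^3$. This proves (b). $\square$

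## 5. Proof of (a) and (c)

**The equivariant laws.** Fix $x_*\in\mathcal X$ and consider the sequence $\delta_{x_*}K^{(n)}_{\theta^{-n}\omega}$. Every term with $n\ge m$ has the form $\eta K^{(m)}_{\theta^{-m}\omega}$ for some probability measure $\eta$. By (3), the sequence is Cauchy in total variation. Its limit is a probability measure, depends measurably on $\omega$, and is equivariant:
$$\mu_\omega=\lim_{n\to\infty}\delta_{x_*}K^{(n)}_{\theta^{-n}\omega},\qquad\mu_\omega K_\omega=\mu_{\theta\omega}. \tag{7}$$

**Proof of (a).** Let $c_k(\omega,\eta)=\operatorname{Cov}(Y_0,Y_k)$. With $g=K^{(k)}_\omega f_{\theta^k\omega}$,
$$c_k(\omega,\eta)=\iint\tfrac12\big(f_\omega(x)-f_\omega(y)\big)\big(g(x)-g(y)\big)\,\eta(dx)\,\eta(dy).$$
By (4), the integrand has modulus at most $2\beta_k$. Also $\|\eta\otimes\eta-\eta'\otimes\eta'\|\le2\|\eta-\eta'\|$. Hence
$$|c_k(\omega,\eta)|\le2\beta_k,\qquad|c_k(\omega,\eta)-c_k(\omega,\eta')|\le4\beta_k\|\eta-\eta'\|. \tag{8}$$

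Put $w_0=1$ and $w_k=2$ for $k\ge1$. Expanding the variance and using the Markov property,
$$V_{n+1}-V_n=\sum_{k=0}^nw_k\operatorname{Cov}(Y_{n-k},Y_n)=\sum_{k=0}^nw_k\,c_k\big(\theta^{n-k}\omega,\ \eta K^{(n-k)}_\omega\big).$$
Define
$$q(\omega)=\sum_{k\ge0}w_k\,c_k\big(\theta^{-k}\omega,\ \mu_{\theta^{-k}\omega}\big).$$
By (8), both $|V_{n+1}-V_n|$ and $|q|$ are at most $4\tau$.

By (3) and (7), $\|\eta K_\omega^{(n-k)}-\mu_{\theta^{n-k}\omega}\|\le2\beta_{n-k}$. Comparing the two sums term by term with (8) gives
$$\big|V_{n+1}-V_n-q(\theta^n\omega)\big|\le\gamma_n:=16\sum_{k=0}^n\beta_k\beta_{n-k}+4\sum_{k>n}\beta_k . \tag{9}$$
Since $\beta_{n+j}\le\beta_n\beta_j$, we have $\sum_n\gamma_n\le16\tau^2+4\tau^2$. Summing (9) over $n<N$ proves (a). $\square$

**Proof of (c).** By (a) and Birkhoff's theorem, $V_N/N\to\int q\,d\mathbb P=\Sigma^2$ for almost every $\omega$, uniformly in $\eta$. In particular $\Sigma^2\ge0$. If $\Sigma>0$, then (b) gives $\Delta_N(\sqrt{V_N})=O(N^{-1/2})$.

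For every $t$, the derivative of $v\mapsto\Phi(e^vt)$ has modulus at most $\sup_x|x|\Phi'(x)\le1$. Therefore
$$\Delta_N(\Sigma\sqrt N)\le\Delta_N(\sqrt{V_N})+\tfrac12\Big|\log\frac{V_N}{N\Sigma^2}\Big|, \tag{10}$$
and the right side tends to $0$. This completes the proof of the Main Theorem. $\square$

## 6. The other four theorems of [HP]

Let $\mathcal G\subseteq\mathcal F$ be a $\sigma$-field; in [HP] it is the one generated by the current instrument. Put $\mathcal F_i^j=\sigma(\theta^{-k}\mathcal G:i\le k\le j)$ and
$$\phi(n)=\sup|\mathbb P(B\mid A)-\mathbb P(B)|,\qquad\alpha(n)=\sup|\mathbb P(A\cap B)-\mathbb P(A)\mathbb P(B)|.$$
The suprema are over $A\in\mathcal F_{-\infty}^0$ with $\mathbb P(A)>0$ and $B\in\mathcal F_n^\infty$. By stationarity, these are the coefficients $\phi^{\rm inst}$ and $\alpha^{\rm inst}$ of [HP]. Deleting an invariant null set does not change them.

Call $K$ or $f$ *$\mathcal G$-measurable* if it is jointly measurable when $\Omega$ carries $\mathcal G$. We write $\mathbb E$ for expectation under $\mathbb P$.

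### 6.1 Deterministic normalization

The following result strengthens [HP, Theorem 4], where the rate is $N^{-1/2}(\log N)^{3/2}$. As there, ergodicity is not assumed.

**Proposition 1.** *Suppose that $K$ and $f$ are $\mathcal G$-measurable and that $\sum_n\phi(n)<\infty$. Put $\Sigma^2=\mathbb Eq$ and $\ell_N=\sqrt{(\log\log N)/N}$. For almost every $\omega$, uniformly in $\eta$,*
$$V_N/N=\Sigma^2+O(\ell_N),\qquad\text{and, if }\Sigma>0,\qquad\Delta_N(\Sigma\sqrt N)=O(\ell_N).$$
*The last bound cannot be improved to $o(\ell_N)$, even for a qubit in an i.i.d. environment.*

*Proof.* As in [HP], we use Gordin's martingale approximation [Go]. Let
$$q_m(\omega)=(V_{m+1}-V_m)(\theta^{-m}\omega,\delta_{x_*}).$$
This function is $\mathcal F_{-m}^0$-measurable and bounded by $4\tau$. By (9), $|q-q_m|\le\gamma_m$. In particular, $\xi_j=q\circ\theta^j-\Sigma^2$ is $\mathcal F^j_{-\infty}$-measurable.

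Write $\mathbb E_j=\mathbb E[\,\cdot\mid\mathcal F_{-\infty}^j]$. The definition of $\phi$ gives $\|\mathbb E_jg-\mathbb Eg\|_\infty\le2\phi(i)\|g\|_\infty$ for bounded $\mathcal F_{j+i}^\infty$-measurable $g$. Apply this to $g=q_m\circ\theta^{j+k}$, with $m=\lfloor k/2\rfloor$ and $k\ge1$:
$$\|\mathbb E_j\xi_{j+k}\|_\infty\le2\gamma_{\lfloor k/2\rfloor}+8\tau\,\phi(\lceil k/2\rceil).$$
The right side is summable in $k$. Hence
$$U_j=\sum_{k\ge1}\mathbb E_j\xi_{j+k},\qquad D_j=\xi_j+U_j-U_{j-1}$$
are bounded by a constant $C>0$ independent of $j$. The $D_j$ are adapted and $\mathbb E_{j-1}D_j=0$.

The maximal Azuma–Hoeffding inequality [Ho] for such martingale differences states that
$$\mathbb P\Big(\max_{N\le n}\Big|\sum_{j=0}^{N-1}D_j\Big|\ge x\Big)\le2e^{-x^2/(2nC^2)}.$$
For $n=2^i$ and $x=2C\sqrt{2^i\log i}$, the bound is $2i^{-2}$. By Borel–Cantelli, almost surely
$$\sum_{j=0}^{N-1}\xi_j=\sum_{j=0}^{N-1}D_j+O(1)=O(N\ell_N).$$
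Now (a) gives the variance estimate, and (b) with (10) gives the bound on $\Delta_N$.

For sharpness, let $\theta$ be the shift on $\{\frac14,\frac12\}^{\mathbb Z}$ with the uniform product measure. Take orthogonal pure qubit states $e_0,e_1$, and set
$$\mathcal T_{1;\omega}(A)=\omega_0\operatorname{Tr}(A)\,e_1,\qquad\mathcal T_{0;\omega}(A)=(1-\omega_0)\operatorname{Tr}(A)\,e_0,\qquad f(\rho)=\operatorname{Tr}(e_1\rho).$$
This two-outcome instrument satisfies all the hypotheses, with $L=1$ and $\varepsilon=\frac12$.

From a fixed initial state, $Y_1,Y_2,\dots$ are independent Bernoulli variables with parameters $\omega_0,\omega_1,\dots$. Thus $V_N=\sum_{j=0}^{N-2}\omega_j(1-\omega_j)$ and $\Sigma^2=7/32$. The classical law of the iterated logarithm gives
$$\limsup_N\ \ell_N^{-1}\,|V_N/N-\Sigma^2|>0\quad\text{almost surely}.$$
Taking $t=1$ in the definition of $\Delta_N$ and using (b),
$$\Delta_N(\Sigma\sqrt N)\ge\big|\Phi\big(\Sigma\sqrt{N/V_N}\big)-\Phi(1)\big|-O(N^{-1/2}).$$
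Since $\Phi'(1)>0$, it follows that $\limsup_N\ell_N^{-1}\Delta_N(\Sigma\sqrt N)>0$ almost surely. $\square$

### 6.2 The stationary state and the pathwise ergodic theorem

Here $K$ is the quantum kernel (1). Write
$$b(\eta)=\int\rho\,\eta(d\rho),\qquad\rho_{\rm ss}(\omega)=b(\mu_\omega),\qquad\Psi^{(n)}_\omega=\Psi_{\theta^{n-1}\omega}\circ\dots\circ\Psi_\omega.$$

**Proposition 2** ([HP, Theorems 1 and 2]). *Up to null sets, $\mu$ is the only measurable family of laws with $\mu_\omega K_\omega=\mu_{\theta\omega}$, and $\rho_{\rm ss}$ is the only random state with $\Psi_\omega\rho_{\rm ss}(\omega)=\rho_{\rm ss}(\theta\omega)$. For all $\omega,n,\eta,\rho$,*
$$\big\|\eta K^{(n)}_{\theta^{-n}\omega}-\mu_\omega\big\|\le\beta_n\|\eta-\mu_{\theta^{-n}\omega}\|,\qquad\big\|\Psi^{(n)}_{\theta^{-n}\omega}\rho-\rho_{\rm ss}(\omega)\big\|_1\le2\beta_n. \tag{11}$$
*If $\theta$ is ergodic, then for almost every $\omega$ and every initial state, the posterior states satisfy $\frac1N\sum_{n=1}^N\rho_n\to\mathbb E\rho_{\rm ss}$ almost surely.*

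*Proof.* The first bound in (11) follows from (3) and (7). Taking $g(\rho)=\rho$ in (1) gives $b(\eta K_\omega)=\Psi_\omega b(\eta)$, so $\rho_{\rm ss}$ is stationary. States have trace norm one, so $\|b(\eta)-b(\eta')\|_1\le\|\eta-\eta'\|$. The second bound therefore follows from the first with $\eta=\delta_\rho$. For uniqueness, insert into (11) the value at $\theta^{-n}\omega$ of any other equivariant family or stationary state, and let $n\to\infty$.

Under the quenched outcome law, the first $n$ outcomes have density
$$\operatorname{Tr}\big(\mathcal T_{a_n;\theta^{n-1}\omega}\cdots\mathcal T_{a_1;\omega}\,\rho_0\big)=\prod_{j=1}^n\operatorname{Tr}\big(\mathcal T_{a_j;\theta^{j-1}\omega}\,\rho_{j-1}\big)$$
with respect to $\pi_\omega\otimes\dots\otimes\pi_{\theta^{n-1}\omega}$. So the posterior process $(\rho_n)$ has the law of the chain $(X_n)$.

For any $|f|\le1$, Section 5 gives $V_N\le4\tau N$. By Chebyshev and Borel–Cantelli, $(S_N-\mathbf ES_N)/N\to0$ almost surely along the squares. The summands are bounded, so this holds along all $N$. Moreover, $|\mathbf EY_j-\mu_{\theta^j\omega}(f_{\theta^j\omega})|\le2\beta_j$ by (3). Birkhoff's theorem then gives $\mathbf ES_N/N\to\int\mu_\omega(f_\omega)\,d\mathbb P$ for almost every $\omega$ and all $\eta$. Apply this to the real and imaginary parts of the matrix entries of $\rho$. $\square$

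### 6.3 Annealed mixing

Let $\kappa_\omega$ be the law of the two-sided chain with kernels $K_{\theta^j\omega}$ and marginals $\mu_{\theta^j\omega}$. It exists by (7) and Kolmogorov's extension theorem. On $\Omega\times\mathcal X^{\mathbb Z}$, put
$$\kappa(d\omega,dx)=\mathbb P(d\omega)\,\kappa_\omega(dx),\qquad\mathcal H_i^j=\mathcal F_i^j\otimes\sigma(X_k:i\le k\le j).$$
Let $\alpha_\kappa(m)$ be the supremum of $|\kappa(A\cap B)-\kappa(A)\kappa(B)|$ over $A\in\mathcal H_{-\infty}^0$ and $B\in\mathcal H_m^\infty$. These $\sigma$-fields are the pullbacks of the coded ones in [HP], and $\kappa$ is shift-invariant. So $\alpha_\kappa$ is the coefficient studied there.

**Proposition 3.** *If $K$ is $\mathcal G$-measurable, then $\alpha_\kappa(m)\le\alpha(j)+2\beta_{m-j}$ for $0\le j\le m$.*

The choice $j=\lfloor m/3\rfloor$ gives [HP, Theorem 5].

*Proof.* Take $A$ and $B$ as above, with sections $A_\omega$ and $B_\omega$. The function $p(\omega)=\kappa_\omega(A_\omega)$ has mean $\kappa(A)$. It is $\mathcal F^0_{-\infty}$-measurable, because by (7) each $\mu_{\theta^k\omega}$ depends only on kernels before time $k$.

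Let $h_\omega(x)$ be the probability of $B_\omega$ for the chain started from $x$ at time $j$. Then $g(\omega)=h_\omega(x_*)$ is $\mathcal F_j^\infty$-measurable. Since $B_\omega$ involves only times $\ge m$, (4) gives $|h_\omega(x)-g(\omega)|\le\beta_{m-j}$ for all $x$. By the Markov property at time $j$,
$$|\kappa(A\cap B)-\mathbb E[pg]|\le\beta_{m-j},\qquad|\kappa(B)-\mathbb Eg|\le\beta_{m-j}.$$
Finally, $p$ and $g$ take values in $[0,1]$, so
$$|\operatorname{Cov}_{\mathbb P}(p,g)|\le\int_0^1\!\!\int_0^1\big|\operatorname{Cov}_{\mathbb P}(\mathbf 1_{p>s},\mathbf 1_{g>t})\big|\,ds\,dt\le\alpha(j).$$
Adding the three estimates proves the claim. $\square$
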